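\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}

\title{Robust Quality Disclosure by Quantile Partition:\\ A Telescoping Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that reveals only the percentile tier of a product gives up some of the revenue that a monopolist could earn under optimal disclosure. Agrawal, Feng, and Tang (2026) determined the exact worst-case loss of every such tier system, and found the best system with $K$ tiers. Their proof decomposes the revenue function into a mixture of hinge functions and then solves an extremal problem over priors.

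We give a short proof of both theorems, in full generality, that needs neither step. The revenue function $h$ is non-decreasing, while $h(x)-xh(1)$ is non-increasing. Each of these facts bounds the loss inside a tier. Cauchy--Schwarz combines the two bounds, and the result telescopes over the tiers to a quantity no larger than the seller's revenue.
\end{abstract}

\section{Introduction}

Online marketplaces often describe a product by a label such as ``top 10\%.'' The rule behind the label can be chosen without knowing anything about demand. Its drawback is that products of different quality share a label, and hence a price.

\citet{AFT-26} measured this drawback exactly. In their model, a platform fixes thresholds $0=Q_0\le\dots\le Q_K=1$ and announces which of the $K$ bins contains the quantile of the product's quality. A monopolist then prices against buyers whose values are affine in quality. They proved that the worst-case ratio of optimal revenue to the revenue of this policy is
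\begin{equation}\label{eq:intro}
1+\max_{r\in[K]}\frac{Q_r-Q_{r-1}}{\bigl(1+\sqrt{1-Q_r}\bigr)^2},
\end{equation}
and that the best thresholds obey a backward recursion. Their derivation first reduces to instances in which only one bin loses revenue. In a general market all bins lose revenue at once, which suggests the following question.
\begin{quote}
\emph{Can the losses of all bins be charged directly to the revenue that the seller still earns?}
\end{quote}

\subsection{Our Contributions and Techniques}

\xhdr{A direct proof of the sharp guarantee}
We show that they can. Let $g_r$ be the revenue lost to pooling, conditional on bin $r$, and let $\Rev$ be the revenue of the policy. In every market,
\begin{equation}\label{eq:key}
\sum_{r=1}^K\bigl(1+\sqrt{1-Q_r}\bigr)^2 g_r\;\le\;\Rev .
\end{equation}
The total loss is $\sum_r(Q_r-Q_{r-1})g_r$, so the guarantee \eqref{eq:intro} follows by comparing coefficients. Together with a two-point example and a monotone iteration, this proves the two main results of \citet[Theorems 3.1 and 3.4]{AFT-26}. The theorems are theirs, and our contribution is the argument for \eqref{eq:key}. We prove everything we use, apart from the Jensen and AM--GM inequalities.

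\xhdr{Our techniques}
Let $h(x)$ be the monopoly revenue when expected quality is $x$, and put $k(x)=h(x)-xh(1)$. The functions $h$ and $k$ differ by a linear term, so they have the same Jensen gap on every bin. But $h$ rises and $k$ falls. Hence, within a bin, only above-average qualities contribute positively to the gap of $h$, and only below-average qualities contribute positively to the gap of $k$. The two resulting bounds combine to
\[
\bigl(1+\sqrt{1-Q_r}\bigr)^2g_r\;\le\;(\text{fall of $k$ across bin $r$})+(1-Q_r)\,(\text{rise of $h$ across bin $r$}).
\]
The seller's revenue covers the sum of the right-hand sides. The falls of $k$ add up to at most $h(0)$, which the seller earns after every signal. The rise of $h$ across bin $r$ is earned on top of that whenever the product lies in a higher bin, an event of probability $1-Q_r$.

\subsection{Related Work}

\xhdr{The original proof}
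The only earlier proof we know is that of \citet{AFT-26}. For the upper bound, they normalize $h$, study its right derivative, and represent it as an integral of hinges $\max\{c,x\}$. They then reduce the ratio to a single hinge (their Lemmas 4.4--4.7). Finally, they locate the bin containing the kink, pass to an extremal two-point distribution on that bin, and optimize its mean and the kink. Lemma~\ref{lem:bin} and one summation replace this sequence of reductions.

Several other ingredients come from their paper. The description of $h$ as an upper envelope of lines is in their Lemma 4.1. Our hard instances are those of the first case of their Lemma 4.3. By leaving a parameter free, we avoid their separate three-point construction for the top bin. The one-variable optimization \eqref{eq:cs} also occurs in their proof, in reciprocal form. The iteration in Section~\ref{sec:thresholds} is one direction of their Lemma D.2; the other direction, a rescaling argument, is not needed.

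\xhdr{Bounds on Jensen gaps}
Controlling the expectation of a convex function through its values at the endpoints of an interval is classical, the standard example being the Edmundson--Madansky inequality \citep{M-59}. Lemma~\ref{lem:bin} is in this spirit, although it uses monotonicity in place of convexity. Splitting revenue into a baseline and an excess is also familiar. It underlies threshold proofs of prophet inequalities \citep{SC-84}, and a two-term split gives the factor $2$ for no disclosure in Appendix A of \citet{AFT-26}.

\xhdr{Coarse information design}
That public information benefits a monopolist was shown, in a related model, by \citet{OP-01}. \citet{HS-19} optimize the boundaries of a rating system for a given quality distribution. \citet{CLTT-25} and \citet{BCC-26} compare interval partitions with general signaling schemes. In those works the partition is adapted to the instance, whereas here one threshold profile must serve all markets.

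\section{Preliminaries}

We work in the model of \citet{AFT-26}.

\subsection{Basic Model}

\xhdr{Environment}
The product's quality $\omega$ and a buyer's private type $\theta$ are independent, with arbitrary distributions $F$ and $D$ on $[0,1]$. The buyer's value for the product is $v(\theta,\omega)\ge0$.

\begin{assumption}[Linear valuations]\label{asp}
The function $v$ is affine in $\omega$ and non-decreasing in each argument.\footnote{Requiring $v$ to be strictly increasing in $\omega$ changes none of the results; see the end of Section~\ref{sec:lower}.}
\end{assumption}

\xhdr{Signaling and pricing}
A signaling scheme $\phi$ generates a public signal $\sigma$ from $\omega$, possibly at random. The seller then posts an optimal price, and a buyer purchases if his expected value is at least that price. When the posterior mean of quality is $x$, type $\theta$ has expected value $v(\theta,x)$, so the seller earns
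\[
h(x)\triangleq\sup_{p\ge0}\;p\cdot\Prob_{\theta\sim D}[v(\theta,x)\ge p]\;\in\;[0,v(1,1)].
\]
The revenue of the scheme is $\Rev(\phi)=\E\bigl[h(\E[\omega\mid\sigma])\bigr]$, and the benchmark is $\OPT\triangleq\sup_\phi\Rev(\phi)$.

\subsection{Quantile Partitions and the Robust Ratio}

Let $q(u)\triangleq\min\{x\in[0,1]:\Prob[\omega\le x]\ge u\}$ be the quantile function of $F$. It is non-decreasing, $q(0)=0$, and we may write $\omega=q(U)$ with $U$ uniform on $(0,1)$.

A \emph{threshold profile} is a vector $\Q=(Q_0,\dots,Q_K)$ with $0=Q_0\le\dots\le Q_K=1$. The associated \emph{$K$-quantile partition} announces the index $r\in[K]$ for which $U\in(Q_{r-1},Q_r]$. In particular, an atom of $F$ may be split between bins. We write
\[
w_r\triangleq Q_r-Q_{r-1},\qquad z_r\triangleq1-Q_r
\]
for the mass in bin $r$ and the mass above it, and $\Rev$ for the revenue of this scheme. The \emph{robust competitive ratio} of $\Q$ is
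\[
\Gamma(\Q)\triangleq\sup_{v,F,D}\frac{\OPT}{\Rev},
\]
where $v$ ranges over valuations satisfying Assumption~\ref{asp} and instances with $\OPT=0$ are omitted. The platform wants to minimize $\Gamma(\Q)$ for a given $K$.

\section{Robust Quantile Partitions}

This section states the two theorems. Both are proved in Section~\ref{sec:analysis}.

\subsection{The Optimal Partition}

For $\Gamma\ge1$ and $z\ge0$, let
\[
\lambda_\Gamma(z)\triangleq z+(\Gamma-1)(1+\sqrt z)^2,
\qquad
\Lambda_K(\Gamma)\triangleq\lambda_\Gamma^{K}(0),
\]
where the superscript denotes $K$-fold iteration.

\begin{theorem}[Optimal thresholds; \citealp{AFT-26}]\label{thm:opt}
For every integer $K\ge1$, the equation $\Lambda_K(\Gamma)=1$ has a unique solution $\Gamma_K^*>1$. Moreover:
\begin{enumerate}
\item[(i)] The minimum of $\Gamma(\Q)$ over all $K$-quantile partitions is $\Gamma_K^*$.
\item[(ii)] The minimum is attained by exactly one profile $\Q^*$, given by
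\[
Q_K^*=1,\qquad Q_{r-1}^*=1-\lambda_{\Gamma_K^*}(1-Q_r^*)\quad(r\in[K]).
\]
\end{enumerate}
\end{theorem}

\xhdr{Shape of the optimal partition}
The recursion says that bin $r$ has width $(\Gamma_K^*-1)(1+\sqrt{1-Q_r^*})^2$. The widths therefore decrease strictly with $r$. They sum to $1$ and each squared factor lies in $[1,4]$, so $\frac1{4K}\le\Gamma_K^*-1\le\frac1K$. These are Propositions 3.2 and 3.3 of \citet{AFT-26}.

\subsection{General Partitions}

\begin{theorem}[Ratio of a partition; \citealp{AFT-26}]\label{thm:ratio}
For every integer $K\ge1$ and every threshold profile $\Q$,
\[
\Gamma(\Q)=1+\max_{r\in[K]}\frac{Q_r-Q_{r-1}}{\bigl(1+\sqrt{1-Q_r}\bigr)^2}.
\]
\end{theorem}

For example, $K$ bins of equal mass give the ratio $1+1/K$, with the top bin attaining the maximum.

\section{From Two Monotone Functions to the Sharp Ratio}\label{sec:analysis}

We first prove Theorem~\ref{thm:ratio} and then derive Theorem~\ref{thm:opt} from it. Deleting a repeated threshold changes neither the scheme nor the formula in Theorem~\ref{thm:ratio}. In proving that theorem, we may thus assume that every $w_r$ is positive.

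The upper and lower bounds both rest on the following form of the Cauchy--Schwarz inequality: for $z\ge0$,
\begin{equation}\label{eq:cs}
\inf_{0<s<1}\left(\frac1{1-s}+\frac zs\right)=(1+\sqrt z)^2 .
\end{equation}
Indeed, with $y=s/(1-s)$ the expression equals $1+z+y+z/y$, and $\inf_{y>0}(y+z/y)=2\sqrt z$.

\subsection{The Revenue Function}

\begin{lemma}[Two monotone functions]\label{lem:h}
The function $h$ is convex and non-decreasing, and $k(x)\triangleq h(x)-xh(1)$ is non-increasing. Moreover, $\OPT=\E[h(\omega)]$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, consider the line $\ell_t(x)\triangleq\Prob[\theta\ge t]\,v(t,x)$. We claim that $h=\sup_t\ell_t$. Every type $\theta\ge t$ accepts the price $v(t,x)$, so $h(x)\ge\ell_t(x)$. Conversely, the types that accept a price $p$ form an upper interval $S$ of $[0,1]$. If $S$ is nonempty, then $v(t,x)\ge p$ for all $t\in S$, and $\Prob[\theta\in S]=\sup_{t\in S}\Prob[\theta\ge t]$. Hence $p\,\Prob[\theta\in S]\le\sup_t\ell_t(x)$, which proves the claim.

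The slope of $\ell_t$ satisfies $0\le\ell_t(1)-\ell_t(0)\le\ell_t(1)\le h(1)$. So $h$ is a supremum of non-decreasing lines, and $k$ is a supremum of non-increasing lines. Finally, Jensen's inequality gives $\Rev(\phi)\le\E[h(\omega)]$ for every $\phi$, with equality when $\omega$ is revealed.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}[Loss in one bin]\label{lem:bin}
Let $X$ be a random variable with values in $[a,b]\subseteq[0,1]$ and mean $m$, and let $g\triangleq\E[h(X)]-h(m)$. For every $z\ge0$,
\[
(1+\sqrt z)^2\,g\;\le\;\bigl(k(a)-k(b)\bigr)+z\,\bigl(h(b)-h(a)\bigr).
\]
\end{lemma}

\begin{proof}
The right-hand side is non-negative, so assume $g>0$. Then $X$ is not almost surely constant, and $s\triangleq\Prob[X>m]$ lies in $(0,1)$. Since $h$ is non-decreasing, $h(X)-h(m)$ can be positive only when $X>m$. Since $k$ is non-increasing, $k(X)-k(m)$ can be positive only when $X\le m$. As $h-k$ is linear, both differences have expectation $g$. Therefore
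\[
g\le s\,\bigl(h(b)-h(a)\bigr)
\qquad\text{and}\qquad
g\le(1-s)\bigl(k(a)-k(b)\bigr).
\]
The right-hand side of the lemma is thus at least $g\bigl(\frac1{1-s}+\frac zs\bigr)$, and \eqref{eq:cs} finishes the proof.
\end{proof}

Now fix an instance $(v,F,D)$. Let $m_r\triangleq\E[\omega\mid\text{bin }r]$, and let $g_r\triangleq\E[h(\omega)\mid\text{bin }r]-h(m_r)$. By Lemma~\ref{lem:h} and Jensen's inequality,
\begin{equation}\label{eq:loss}
\Rev=\sum_{r=1}^K w_rh(m_r),\qquad \OPT-\Rev=\sum_{r=1}^K w_rg_r,\qquad g_r\ge0 .
\end{equation}

\begin{proposition}[Revenue covers the weighted losses]\label{prop:sum}
$\displaystyle\sum_{r=1}^K(1+\sqrt{z_r})^2g_r\le\Rev$.
\end{proposition}

\begin{proof}
Put $a_r\triangleq q(Q_r)$, so that $a_0=0$ and $\omega\in[a_{r-1},a_r]$ in bin $r$. Apply Lemma~\ref{lem:bin} to each bin with $z=z_r$, and add. The terms in $k$ telescope to $k(0)-k(a_K)\le k(0)-k(1)=h(0)$. Using $z_r=\sum_{j>r}w_j$ and $\sum_jw_j=1$, we get
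\[
\sum_{r=1}^K(1+\sqrt{z_r})^2g_r
\;\le\;h(0)+\sum_{r=1}^Kz_r\bigl(h(a_r)-h(a_{r-1})\bigr)
\;=\;\sum_{j=1}^Kw_j\,h(a_{j-1})
\;\le\;\Rev,
\]
where the last step holds because $a_{j-1}\le m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}, upper bound]
Let $\gamma\triangleq\max_r w_r/(1+\sqrt{z_r})^2$. By \eqref{eq:loss} and Proposition~\ref{prop:sum},
\[
\OPT-\Rev=\sum_r w_rg_r\le\gamma\sum_r(1+\sqrt{z_r})^2g_r\le\gamma\,\Rev.\qedhere
\]
\end{proof}

\subsection{The Matching Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}, lower bound]
Fix any $r\in[K]$ and $s\in(0,1)$. Let $v(\theta,\omega)=\omega+\theta(1-\omega)$. Let $\theta$ and $\omega$ take values in $\{0,1\}$, with
\[
\Prob[\theta=1]=s,\qquad\Prob[\omega=1]=z_r+sw_r .
\]
At posterior mean $x$ the two types have values $x$ and $1$, so $h(x)=\max\{x,s\}$.

Quality is $0$ in the bins below $r$, is $1$ in the bins above $r$, and has mean $s$ in bin $r$. Hence $\Rev=(1-z_r)s+z_r=s+z_r(1-s)$. Only bin $r$ loses revenue, and its loss is $g_r=s\,h(1)+(1-s)h(0)-h(s)=s(1-s)$. Thus
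\[
\frac{\OPT}{\Rev}
=1+\frac{w_r\,s(1-s)}{s+z_r(1-s)}
=1+w_r\left(\frac1{1-s}+\frac{z_r}s\right)^{-1}.
\]
By \eqref{eq:cs}, the supremum over $s$ is $1+w_r/(1+\sqrt{z_r})^2$. Now maximize over $r$.
\end{proof}

To obtain valuations that are strictly increasing in quality, replace $v$ by $v+\varepsilon\omega$. This moves each line $\ell_t$, and hence $h$, by at most $\varepsilon$. The same ratios are then approached as $\varepsilon\to0$.

\subsection{Optimizing the Thresholds}\label{sec:thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The map $(\Gamma,z)\mapsto\lambda_\Gamma(z)$ is continuous and strictly increasing in each argument, so $\Lambda_K$ is continuous and strictly increasing. Also $\Lambda_K(1)=0$ and $\Lambda_K(2)\ge\lambda_2(0)=1$. Hence $\Lambda_K(\Gamma)=1$ has a unique solution $\Gamma_K^*$, and it lies in $(1,2]$.

Write $\lambda=\lambda_{\Gamma_K^*}$. Since $\lambda(z)>z$ and $\lambda^K(0)=1$, the numbers $Q_r^*=1-\lambda^{K-r}(0)$ form a threshold profile. For any profile, the condition $z_{r-1}=\lambda(z_r)$ says exactly that $1+w_r/(1+\sqrt{z_r})^2=\Gamma_K^*$. So Theorem~\ref{thm:ratio} gives $\Gamma(\Q^*)=\Gamma_K^*$.

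Now let $\Q$ be any profile with $\Gamma(\Q)\le\Gamma_K^*$. By Theorem~\ref{thm:ratio}, $z_{r-1}\le\lambda(z_r)$ for every $r$, and therefore
\[
1=z_0\le\lambda(z_1)\le\lambda^2(z_2)\le\dots\le\lambda^K(z_K)=\lambda^K(0)=1 .
\]
Equality holds throughout. As $\lambda$ is injective, $z_{r-1}=\lambda(z_r)$ for every $r$, which means $\Q=\Q^*$.
\end{proof}

\xhdr{The abstract version}
\citet[Theorem 4.2]{AFT-26} also prove these formulas when the worst case is taken over all non-negative, non-decreasing, convex $h$ with $h(x)\ge xh(1)$, with benchmark $\E[h(\omega)]$. The proof above covers that statement too. For such an $h$, the function $k$ is convex, non-negative and zero at $1$, so it is non-increasing. The upper bound therefore applies unchanged, and the functions $\max\{x,s\}$ used in the lower bound belong to the class.

\end{document}
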